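\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\begin{document}

\begin{center}\large\bf
Backward self-similar solutions of the compressible\\ Euler equations without radial symmetry
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
We ask how fast an isentropic gas can implode in a self-similar way when no symmetry is imposed. For irrotational profiles, in $\R^d$ or in any Lipschitz cone, we prove that the similarity exponent cannot exceed the threshold known from the radial theory. This bound is optimal for monatomic and diatomic gases in three dimensions. In the plane, for adiabatic exponents $\gamma\ge3/2$, the bound holds for all profiles, with or without vorticity. Hence, for these $\gamma$, no self-similar Euler implosion can drive a blow up of the two-dimensional compressible Navier-Stokes equations.
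\end{minipage}
\end{center}

\section{Introduction}

\subsection{The model}
Consider the isentropic Euler equations in dimension $d\ge2$,
\begin{equation}\label{cE}\tag{cE}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\pi=0,
\end{cases}
\qquad t<T,\quad x\in\D,
\end{equation}
for the density $\rho$, the velocity $u$ and the pressure $\pi$. The setting is as follows.
\begin{itemize}
\item Polytropic law: $\pi=\rho^\gamma/\gamma$ with $\gamma>1$. The speed of sound $c$ satisfies
$$\rho=c^\ell,\qquad \ell:=\frac2{\gamma-1}.$$
\item Domain: $\D$ is either $\R^d$, or an open cone with vertex $0$ which is a Lipschitz domain. In the second case $u\cdot\nu=0$ on $\partial\D$, where $\nu$ is the unit normal.
\end{itemize}
Adding constant Lam\'e coefficients $\mu,\mu'$ gives the compressible Navier-Stokes equations
\begin{equation}\label{cNS}\tag{cNS}
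\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\pi=\mu\Delta u+(\mu+\mu')\nabla\dv u.
\end{cases}
\end{equation}

\subsection{Backward self-similar solutions}
For every $\lambda>1$, the system \eqref{cE} has a scaling symmetry under which time scales like length to the power $\lambda$. The invariant solutions which implode at time $T$ are
\begin{equation}\label{ansatz}
c=\frac1{L^{\alpha}}\,C\Big(\frac xL\Big),\qquad
u=\frac1{L^{\alpha}}\,U\Big(\frac xL\Big),\qquad
L(t)=\big(\lambda(T-t)\big)^{1/\lambda},\qquad \alpha:=\lambda-1.
\end{equation}
We write $y=x/L$, $r=|y|$, $n=y/r$, and
$$P=C^\ell,\qquad V=y+U,\qquad k=d-\ell\alpha,\qquad \kappa=1-\alpha.$$
Then \eqref{cE} becomes
\begin{align}
\dv(PV)&=kP,\label{mass}\\
V\cdot\nabla V+\frac\ell2\nabla C^2&=\kappa V+\alpha y.\label{mom}
\end{align}
By a \emph{profile with exponent $\lambda$} we mean a pair $(C,U)$ of locally Lipschitz functions on $\overline\D$, with $C>0$, which solves \eqref{mass}--\eqref{mom} almost everywhere, satisfies $U\cdot\nu=0$ on $\partial\D$, and obeys
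\begin{equation}\label{sub}
|U(y)|=o(r)\qquad\text{as }r\to\infty.
\end{equation}
Condition \eqref{sub} is mild: if $u$ stays bounded away from the origin up to time $T$, then $U=O(r^{-\alpha})$. A profile is \emph{irrotational} if $V=\nabla\varphi$ for some $\varphi\in C^1(\overline\D)$. In $\R^d$ this just means $\operatorname{curl}U=0$.

The larger $\lambda$ is, the stronger the implosion. Two values play a role:
\begin{equation}\label{thresholds}
\lambda_*:=1+\frac{d-1}{(1+\sqrt\ell)^2},\qquad
\lambda_{\rm visc}:=1+\frac1{\ell+1}=\frac{2\gamma}{\gamma+1}.
\end{equation}
The viscous terms of \eqref{cNS} are negligible on \eqref{ansatz} exactly when $\lambda>\lambda_{\rm visc}$. If $d=2$, then $\lambda_*<\lambda_{\rm visc}$ for every $\gamma$.

\subsection{Known results}

\subsubsection{Radial solutions of \eqref{cE}}
In radial symmetry, \eqref{mass}--\eqref{mom} reduce to a planar autonomous system. Its study goes back to Guderley~\cite{Gu}; see also Lazarus~\cite{La} and Jenssen-Tsikkou~\cite{JT}. A solution without shocks has to cross the sonic line at a critical point, and $\lambda_*$ is the exponent at which the two relevant critical points merge and disappear.

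Smooth radial profiles were constructed by Merle-Rapha\"el-Rodnianski-Szeftel~\cite{MRRS1}, under a non-degeneracy condition. Their exponents accumulate at $\lambda_*$ when $\gamma<1+2/d$. For $d=3$, sequences of smooth profiles with $\lambda\to\lambda_*$ were obtained by Buckmaster, Cao-Labora and G\'omez-Serrano~\cite{BCG} for $\gamma=7/5$, and by Shao-Wang-Wei-Zhang~\cite{SWWZ} for $\gamma=5/3$. The non-isentropic radial implosions of Chen-Shkoller-Vicol~\cite{CSV} lie outside our setting.

\subsubsection{Implosions for viscous and kinetic models}
Radial profiles with $\lambda>\lambda_{\rm visc}$ yield blow up for \eqref{cNS} in three dimensions~\cite{MRRS2,BCG,SWWZ}. In two dimensions the radial exponents are too small, and \cite{SWWZ} records the blow up problem for \eqref{cNS} as open. For the Landau equation, radial implosions yield blow up only for very hard potentials~\cite{BCGJVY}.

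It is therefore natural to ask whether a non-radial implosion can be stronger than the radial ones. The non-radial imploding solutions of \cite{CGSS,CCSV} do not decide this, since they converge to radial profiles. Without symmetry, \eqref{mass}--\eqref{mom} is a system of mixed type and there is no phase portrait. The best general restriction known to us is the one given by the energy,
\begin{equation}\label{energybound}
\lambda<1+\frac d{\ell+2}.
\end{equation}
Golding-Henderson-Silvestre~\cite{GHS} discuss restrictions of this kind in connection with kinetic blow up, and note the lack of further a priori estimates limiting $\lambda$.

\subsubsection{Non-existence of self-similar solutions}
Germain-Iwabuchi-L\'eger~\cite{GIL} excluded small radial backward self-similar solutions of the heat-conducting compressible Navier-Stokes equations. They absorb the self-similar drift into a Gaussian weight $e^{-Z}$, where $Z$ is a primitive of the drift, and they use high powers of the unknowns to overcome the dilation coming from the continuity equation. Our proofs use a weight and high powers of a similar form. A drift-adapted weight also appears in Pineau-Vicol~\cite{PV}.

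For the incompressible Euler equations, Constantin-Ignatova-Vicol~\cite{CIV} showed that outgoing profiles and axisymmetric profiles cannot dominate viscosity. The present article treats the compressible counterpart of their question. For compressible potential flow with $\lambda=1$, a maximum principle of a different kind is due to Elling-Liu~\cite{EL}.

\subsection{Analytical results}
Our first result extends the radial threshold to potential flows of arbitrary shape.

\begin{thm}\label{thm1}
Let $d\ge2$ and $\gamma>1$, and let $\D$ be $\R^d$ or a Lipschitz cone. If there exists an irrotational profile with exponent $\lambda$, then $\lambda\le\lambda_*$.
\end{thm}

\noindent{\bf Remark.}
\begin{itemize}
\item For $d=3$ and $\gamma\in\{7/5,5/3\}$ the constant $\lambda_*$ is optimal, by \cite{BCG,SWWZ}. We do not claim optimality when $\gamma>1+2/d$.
\item Profiles are only required to be Lipschitz, so weak discontinuities are allowed. Nothing is assumed about the shape of the sonic set.
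\item Some growth condition is needed. The pair $U=-y$, $C^2=1+\alpha r^2/\ell$ solves \eqref{mass}--\eqref{mom} with $\lambda=1+d/\ell>\lambda_*$.
\item For a monatomic gas in $\R^3$, the bound $8/5$ of \eqref{energybound} is replaced by $3-\sqrt3\approx1.268$. For a collision kernel of homogeneity $s$, the collision rate $\rho c^s$ dominates $(T-t)^{-1}$ on \eqref{ansatz} only if $(2+s)\alpha>1$. For irrotational profiles this forces $s>\sqrt3$, which is the threshold of \cite{BCGJVY} and excludes hard spheres.
\end{itemize}

The second result removes the assumption on the vorticity.

\begin{thm}\label{thm2}
Let $(C,U)$ be a profile on $\R^d$ with exponent $\lambda$.
\begin{enumerate}
\item[(i)] Let $d=2$. If $\gamma\ge3/2$, then the profile is irrotational and $\lambda\le\lambda_*$. The same holds for $1<\gamma<3/2$, unless
\begin{equation}\label{window}
\frac2{3-\gamma}\le\lambda<2-\frac1\gamma.
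\end{equation}
\item[(ii)] Let $d\ge3$, $\lambda\ne2$, and let $C,U$ be twice continuously differentiable. Denote by $\sigma_1\le\dots\le\sigma_d$ the eigenvalues of the symmetric part of $\nabla U$. If $\sigma_1+\sigma_2>-\lambda$ at every zero of $V$, then the profile is irrotational and $\lambda\le\lambda_*$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.}
\begin{itemize}
\item Part (ii) is a compressible analogue of the theorem on outgoing profiles in \cite{CIV}.
\item At a zero of $V$, \eqref{mass} gives $\sigma_1+\dots+\sigma_d=-\ell\alpha$. For $d=3$ and $7/5\le\gamma\le3$, it follows from \eqref{energybound} that $\lambda<2$ and $2\ell\alpha/3<\lambda$. The condition in (ii) therefore holds at every zero where the strain is isotropic.
\end{itemize}

As a consequence, the mechanism of \cite{MRRS2} cannot be rescued in the plane by giving up symmetry.

\begin{cor}\label{cor}
Let $d=2$, $\gamma\ge3/2$ and $\lambda>\lambda_{\rm visc}$. There is no smooth solution of \eqref{cNS}, defined near $x=0$ for $t<T$, such that
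\begin{equation}\label{conv}
L^{\ell\alpha}\rho(t,Ly)\to P(y),\qquad L^\alpha u(t,Ly)\to U(y)\qquad\text{as }t\to T,
\end{equation}
locally uniformly on $\R^2$, where $P>0$ and $U$ are locally Lipschitz and $U$ satisfies \eqref{sub}. The same is true for $1<\gamma<3/2$ if $\operatorname{curl}U=0$, or if \eqref{window} fails.
\end{cor}

The proof of Theorem~\ref{thm1} is a single weighted estimate. As in \cite{GIL}, the weight is built from a primitive of the drift $V$. We subtract from this primitive a radial primitive of the critical speed of the gas. High powers of the resulting Gaussian weight concentrate at points where the flow is radial and exactly sonic. At such points the mass balance has the wrong sign when $\lambda>\lambda_*$.

\subsection{Remaining cases}
Corollary~\ref{cor} excludes one blow up scenario; it does not give global regularity for \eqref{cNS}. We do not treat profiles with shocks or vacuum. Within our class of profiles, we leave the following undecided.

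\begin{question}
Can a profile with non-zero vorticity have $\lambda>\lambda_*$?
\end{question}

In $\R^2$ this would require $\gamma<3/2$ and \eqref{window}. For air, this window is $5/4\le\lambda<9/7$.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

We write $V_n=V\cdot n$ and $V_\tau=V-V_nn$. Since $\D$ is a cone, the fields $n$, $U$ and $V$ are all tangent to $\partial\D$, so the integrations by parts below produce no boundary terms. Constants $M$ may depend on the profile and may change from line to line, but they never depend on the parameter $m$.

For $R>0$, let $\chi_R$ be a smooth, radial, non-increasing function, equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$.

\bigskip
\noindent\underline{Step 1}. \emph{The energy bound.}
We first check that every profile, irrotational or not, satisfies \eqref{energybound}. The argument is standard; compare \cite[Theorem 1.2]{GIL}. Let
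$$\Pi=\frac{P^\gamma}\gamma,\qquad \mathcal E=\frac12P|U|^2+\frac\ell2\Pi.$$
Equation \eqref{mom} is equivalent to $\alpha U+V\cdot\nabla U+P^{-1}\nabla\Pi=0$. Together with \eqref{mass} and $\ell\gamma=\ell+2$, this gives
\begin{align*}
\dv\Big(\frac12P|U|^2V\Big)&=\big(d-(\ell+2)\alpha\big)\frac12P|U|^2-U\cdot\nabla\Pi,\\
\dv\Big(\frac\ell2\Pi V\Big)&=\big(d-(\ell+2)\alpha\big)\frac\ell2\Pi-\Pi\dv U.
\end{align*}
Adding these identities and testing with $\chi_R$, we get
$$\big(d-(\ell+2)\alpha\big)\int_\D\mathcal E\chi_R\,dy=-\int_\D(\mathcal EV+\Pi U)\cdot\nabla\chi_R\,dy.$$
By \eqref{sub}, for large $r$,
$$(\mathcal EV+\Pi U)\cdot n\ge\mathcal E\big(r-(1+2/\ell)|U|\big)>0.$$
The right-hand side is thus positive for large $R$, and $(\ell+2)\alpha<d$. This is \eqref{energybound}. In particular,
\begin{equation}\label{kpos}
k>0,\qquad \alpha<\frac d2\le d-1.
\end{equation}

From now on we assume that $V=\nabla\varphi$ and $\lambda>\lambda_*$, and we look for a contradiction. By \eqref{thresholds} and \eqref{kpos}, we have $0<\sqrt{d-1}-\sqrt\alpha<\sqrt{\ell\alpha}$. Since $k-\kappa=d-1+\alpha-\ell\alpha$, it follows that
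\begin{equation}\label{theta}
\theta:=2\sqrt{(d-1)\alpha}-(k-\kappa)=\ell\alpha-\big(\sqrt{d-1}-\sqrt\alpha\big)^2>0.
\end{equation}

\bigskip
\noindent\underline{Step 2}. \emph{The critical speed.}
Define $S>0$ by $(\ell+1)S^2=|V|^2+\ell C^2$. Since $V\cdot\nabla V=\frac12\nabla|V|^2$, equation \eqref{mom} integrates to Bernoulli's law
\begin{equation}\label{bern}
(\ell+1)S^2=2\kappa\varphi+\alpha r^2+b,\qquad b\in\R.
\end{equation}
In particular,
\begin{equation}\label{dS}
(\ell+1)S\,\partial_rS=\kappa V_n+\alpha r.
\end{equation}
By the definition of $S$,
$$P|V|=S^{\ell+1}g\Big(\frac{|V|}S\Big),\qquad g(s):=s\Big(\frac{\ell+1-s^2}\ell\Big)^{\ell/2},\quad 0\le s\le\sqrt{\ell+1}.$$
The function $g$ is bounded, is smooth near $s=1$, and attains its maximum $g(1)=1$ there. This is the classical fact that the mass flux is largest at the sonic state~\cite{CF}. Hence $0\le1-g(s)\le M(s-1)^2$, and
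\begin{equation}\label{flux}
0\le S^{\ell+1}-PV_n\le MS^{\ell-1}(|V|-S)^2+P\,(|V|-V_n).
\end{equation}

\bigskip
\noindent\underline{Step 3}. \emph{The weight.}
Let $\Sigma=\overline\D\cap\{r=1\}$, and set
$$\varphi_-(r)=\min_{\omega\in\Sigma}\varphi(r\omega),\qquad r\ge0.$$
Let $h(r)>0$ be the value of $S$ at a point where this minimum is attained. By \eqref{bern},
\begin{equation}\label{h}
(\ell+1)h^2=2\kappa\varphi_-+\alpha r^2+b.
\end{equation}
Thus $h$ is well defined, and it is locally Lipschitz on $[0,\infty)$ because $\varphi_-$ is. We use the function
\begin{equation}\label{Z}
Z(y):=\varphi(y)-\int_0^{|y|}h(r_1)\,dr_1,\qquad \nabla Z=V-hn.
\end{equation}

By \eqref{sub}, $\varphi=\frac12r^2+o(r^2)$. Since $\kappa+\alpha=1$, both $S$ and $h$ are equivalent to $r/\sqrt{\ell+1}$ at infinity. Therefore
\begin{equation}\label{gauss}
Z(y)\sim\frac12\Big(1-\frac1{\sqrt{\ell+1}}\Big)r^2\qquad\text{as }r\to\infty,
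\end{equation}
and $Z$ attains its minimum on $\overline\D$. Adding a constant to $\varphi$ and changing $b$ accordingly, we may assume that $\min Z=0$.

We claim that $Z(0)>0$. It suffices to find $\omega\in\Sigma$ with $V(0)\cdot\omega\le0$, because then
$$\frac d{dr}Z(r\omega)\Big|_{r=0}=V(0)\cdot\omega-h(0)<0.$$
Such an $\omega$ clearly exists if $\D=\R^d$ or $V(0)=0$. Otherwise, recall that $\nu$ is constant along the rays of $\partial\D$. Letting $r\to0$ in $V\cdot\nu=0$, we find that $V(0)\cdot\nu=0$ almost everywhere on $\partial\D$. The derivative of $\mathbf 1_\D$ in the direction $V(0)$ therefore vanishes, and $\overline\D$ is invariant under translations in this direction. We can take $\omega=-V(0)/|V(0)|$.

Consequently, for some $\delta_0\in(0,1)$, the set $N=\{Z\le\delta_0\}$ is compact and does not contain the origin. On $N$ we have
\begin{equation}\label{close}
|S-h|\le MZ,\qquad |V_n-h|\le MZ^{1/2}.
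\end{equation}

For the first bound, let $y'$ be a minimum point of $\varphi$ on the sphere through $y$. Then
$$0\le\varphi(y)-\varphi_-(r)=Z(y)-Z(y')\le Z(y).$$
Subtracting \eqref{h} from \eqref{bern} gives $(\ell+1)|S^2-h^2|\le2|\kappa|Z$, and $S$ is bounded below on $N$.

For the second bound, let $y=r\omega\in N$ and $f(t)=Z(t\omega)\ge0$, so that $f'(r)=V_n-h$. Choose $\Lambda$, independent of $y\in N$, so large that $f'$ is $\Lambda$-Lipschitz on $[0,2r]$ and $|f'(r)|\le\Lambda r$. Then
$$0\le f\Big(r-\frac{f'(r)}\Lambda\Big)\le f(r)-\frac{f'(r)^2}{2\Lambda},$$
which proves \eqref{close}.

\bigskip
\noindent\underline{Step 4}. \emph{The weighted identity.}
We compare the mass flux with the critical radial flux, by setting
$$X:=S^{\ell+1}n-PV.$$
By \eqref{mass}, \eqref{dS} and \eqref{Z},
\begin{align}
G&:=\dv X=S^{\ell-1}\Big(\frac{d-1}rS^2+\kappa V_n+\alpha r\Big)-kP,\label{G}\\
H&:=X\cdot\nabla Z=(S^{\ell+1}-PV_n)(V_n-h)-P|V_\tau|^2.\label{H}
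\end{align}
These expressions contain no derivative of the profile, so they are continuous on $\overline\D\setminus\{0\}$.

The field $X$ is locally Lipschitz away from the origin, bounded near the origin, and tangent to $\partial\D$. Near the origin $G=O(1/r)$, which is integrable since $d\ge2$. At infinity $|V|+C\le MS$ and $S\sim r/\sqrt{\ell+1}$, so $X$, $G$ and $H$ grow at most polynomially. By \eqref{gauss}, we may therefore integrate $\dv(Xe^{-mZ})$ over $\D$, with no contribution from the origin or from infinity. This gives
\begin{equation}\label{identity}
\int_\D(G-mH)\,e^{-mZ}\,dy=0\qquad\text{for every }m\ge1.
\end{equation}
We now show that there are $G_0>0$ and $\delta\in(0,\delta_0]$ such that
\begin{equation}\label{signs}
G\ge G_0,\qquad H\le MZ^{3/2}\qquad\text{on }\{Z\le\delta\}.
\end{equation}

At a zero of $Z$, \eqref{close} gives $V_n=h=S$. Thus $|V|\ge S$, which means that $C\le S$ and $P\le S^\ell$. Using $k>0$ and \eqref{theta}, we find at such a point
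$$G\ge S^\ell\Big((d-1)\frac Sr+\alpha\frac rS-(k-\kappa)\Big)\ge\theta S^\ell>0.$$
The first inequality in \eqref{signs} follows by continuity and compactness.

If $V_n\le h$, then $H\le0$ by \eqref{flux}. Consider a point of $N$ where $V_n>h$. Since $h$ is bounded below on $N$,
$$|V|-V_n=\frac{|V_\tau|^2}{|V|+V_n}\le M|V_\tau|^2.$$
Moreover, by \eqref{close},
$$\big||V|-S\big|\le|V_\tau|+|V_n-h|+|h-S|\le|V_\tau|+MZ^{1/2}.$$
Hence \eqref{flux} gives $S^{\ell+1}-PV_n\le M(|V_\tau|^2+Z)$. Using \eqref{close} once more,
$$H\le MZ^{3/2}+\big(MZ^{1/2}-P\big)|V_\tau|^2.$$
As $P$ is bounded below on $N$, the last term is non-positive if $\delta$ is small enough. This proves \eqref{signs}.

\bigskip
\noindent\underline{Step 5}. \emph{High powers.}
Take $m$ so large that $m^{-3/4}\le\delta$. On the set $\{Z\le m^{-3/4}\}$, \eqref{signs} gives
$$G-mH\ge G_0-Mm^{-1/8}\ge\frac{G_0}2$$
for large $m$. The identity \eqref{identity} then yields
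\begin{equation}\label{final}
\begin{split}
\frac{G_0}2\int_{\{Z\le m^{-3/4}\}}e^{-mZ}\,dy
&\le\int_{\{Z>m^{-3/4}\}}\big(|G|+m|H|\big)e^{-mZ}\,dy\\
&\le m\,e^{-(m-1)m^{-3/4}}\int_\D\big(|G|+|H|\big)e^{-Z}\,dy.
\end{split}
\end{equation}
The last integral is finite, so the right-hand side decays faster than any power of $m$.

On the other hand, let $y_0$ be a zero of $Z$. Since $Z$ is locally Lipschitz, $Z\le M/m$ on $\D\cap B(y_0,1/m)$. This set has measure at least $m^{-d}/M$, because $\D$ is a Lipschitz domain. The left-hand side of \eqref{final} is thus at least $m^{-d}/M$ for large $m$. Letting $m\to\infty$ gives the desired contradiction. \qed

\section{Proof of Theorem~\ref{thm2}}

By Theorem~\ref{thm1}, it suffices to prove that the vorticity vanishes. As in \cite{GIL}, we take a power of the unknown high enough for the damping to exceed the dilation rate $k$ in \eqref{mass}. By \eqref{sub}, for all large $R$,
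\begin{equation}\label{out}
V\cdot\nabla\chi_R\le0.
\end{equation}

\subsection{The case when $d=2$}
Suppose first that $\lambda\le\ell\alpha$, that is, $(\ell-1)\alpha\ge1$. Step~1 of Section~\ref{sec2} gives $\alpha<2/(\ell+2)$, so
$$\ell>1,\qquad \frac1{\ell-1}\le\alpha<\frac2{\ell+2}.$$
This forces $\ell>4$, that is $\gamma<3/2$, and the last pair of inequalities is exactly \eqref{window}. We may therefore assume that
$$k-\kappa=\lambda-\ell\alpha>0.$$

Let $\Omega=\partial_1V_2-\partial_2V_1\in L^\infty_{loc}$ and $V^\perp=(-V_2,V_1)$. Since $V\cdot\nabla V=\frac12\nabla|V|^2+\Omega V^\perp$, the curl of \eqref{mom} is
$$\dv(\Omega V)=\kappa\Omega$$
in the sense of distributions.

We use the chain rule of DiPerna-Lions, which follows from \cite[Lemma II.1]{DL}. It states that if $w\in W^{1,1}_{loc}$ is a vector field, $q\in L^\infty_{loc}$, and $\dv(qw)-q\dv w=f\in L^1_{loc}$, then for every $\beta\in C^1(\R)$,
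$$\dv(\beta(q)w)-\beta(q)\dv w=\beta'(q)f.$$
Take $w=PV$ and $q=\Omega/P$. By \eqref{mass}, $f=(\kappa-k)Pq$. With $\beta(q)=q^{2m}$, $m\in\mathbb N$, we obtain
$$\dv\big(Pq^{2m}V\big)=\big(k-2m(k-\kappa)\big)Pq^{2m}.$$
Testing with $\chi_R$ and using \eqref{out},
$$\big(2m(k-\kappa)-k\big)\int_{\R^2}Pq^{2m}\chi_R\,dy=\int_{\R^2}Pq^{2m}\,V\cdot\nabla\chi_R\,dy\le0.$$
The factor on the left is positive for large $m$. Since $R$ is arbitrarily large, $\Omega\equiv0$.

\subsection{The case when $d\ge3$}
Let $\Omega_{ij}=\partial_iV_j-\partial_jV_i$, and let $D$ be the symmetric part of $\nabla V$. Its eigenvalues are $1+\sigma_i$. The curl of \eqref{mom} is
$$V\cdot\nabla\Omega+D\Omega+\Omega D=\kappa\Omega.$$
In an orthonormal basis which diagonalizes $D$ at a given point,
$$(D\Omega+\Omega D):\Omega=\sum_{i\ne j}(2+\sigma_i+\sigma_j)\Omega_{ij}^2\ge(2+\sigma_1+\sigma_2)|\Omega|^2.$$
Since $2-\kappa=\lambda$, we get
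\begin{equation}\label{enst}
V\cdot\nabla|\Omega|^2\le-2(\lambda+\sigma_1+\sigma_2)|\Omega|^2.
\end{equation}

The drift has no potential a priori, but the Bernoulli function can replace it. As $\kappa\ne0$, we may set
$$W:=\frac1{2\kappa}\big(|V|^2+\ell C^2-\alpha r^2\big).$$
The scalar product of \eqref{mom} with $V$ gives $V\cdot\nabla W=|V|^2$.

Fix $R$ satisfying \eqref{out}. The continuous function $\lambda+\sigma_1+\sigma_2$ is positive on $\{V=0\}$. By compactness, there are $A,\varepsilon>0$ such that
$$\lambda+\sigma_1+\sigma_2+A|V|^2\ge\varepsilon\qquad\text{for }r\le2R.$$
By \eqref{enst}, the function $F=|\Omega|^2e^{-2AW}$ satisfies $V\cdot\nabla F\le-2\varepsilon F$ for $r\le2R$. With \eqref{mass}, this gives, for $m\in\mathbb N$,
$$\dv(PF^mV)\le(k-2m\varepsilon)PF^m\qquad\text{for }r\le2R.$$
Testing with $\chi_R$ and using \eqref{out},
$$(2m\varepsilon-k)\int_{\R^d}PF^m\chi_R\,dy\le0.$$
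Taking $m$ large shows that $\Omega=0$ for $r\le R$. Since $R$ is arbitrarily large, $\Omega\equiv0$. \qed

\section{Viscous flows: proof of Corollary~\ref{cor}}

Suppose that such a solution exists. For $s<0$, $z\in\R^2$ and small $\varepsilon>0$, set
$$\rho_\varepsilon(s,z)=\varepsilon^{\ell\alpha}\rho(T+\varepsilon^\lambda s,\varepsilon z),\qquad
u_\varepsilon(s,z)=\varepsilon^{\alpha}u(T+\varepsilon^\lambda s,\varepsilon z).$$
This pair solves \eqref{cNS} with $\mu$ and $\mu'$ multiplied by $\varepsilon^{(\ell+1)\alpha-1}$. This factor tends to $0$ because $\lambda>\lambda_{\rm visc}$.

Let $L_0(s)=(-\lambda s)^{1/\lambda}$, so that $L(T+\varepsilon^\lambda s)=\varepsilon L_0(s)$. By \eqref{conv}, as $\varepsilon\to0$,
$$\rho_\varepsilon\to L_0^{-\ell\alpha}P(z/L_0),\qquad u_\varepsilon\to L_0^{-\alpha}U(z/L_0),$$
locally uniformly on $(-\infty,0)\times\R^2$. The viscous terms tend to $0$ in the sense of distributions, so the limit is a weak solution of \eqref{cE}. It is locally Lipschitz and has positive density. Hence $(P^{1/\ell},U)$ solves \eqref{mass}--\eqref{mom} almost everywhere, and it is a profile with exponent $\lambda$.

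In each of the cases listed in the corollary, Theorem~\ref{thm1} or Theorem~\ref{thm2}(i) gives
$$\lambda\le1+\frac1{(1+\sqrt\ell)^2}<1+\frac1{1+\ell}=\lambda_{\rm visc}.$$
This is a contradiction. \qed

\end{document}
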